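\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Coef}{Coef}
\newcommand{\cB}{\mathcal B}

\title{A Short Proof That Only Elementary Abelian Groups\\
Support Subset-Sum $2$-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subsets with a prescribed sum are a natural source of block designs. For a
finite abelian group $G$, an element $x\in G$ and $2\le k\le |G|-1$, write
$\cB_k^x$ for the collection of $k$-subsets of $G$ with sum $x$. Answering a
question of Pavone, Liu, Tang, Fan and Zhou (arXiv:2607.24426) proved that $G$
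must be elementary abelian if $(G,\cB_k^x)$ is a $2$-design. We give a short,
self-contained proof. It counts how often each nonzero element occurs as a
difference inside a block, and then compares this count at two pairs of
elements. No Ramanujan sums, M\"obius inversion or reduction to Sylow subgroups
are needed. The same argument shows that $x=0$ and that the exponent of $G$
divides $k$, so it also recovers the known classification of these $2$-designs
over elementary abelian groups.
\end{abstract}

\section{Introduction}

Let $(G,+)$ be an abelian group of finite order $n$. For $S\subseteq G$, write
$\sigma(S)=\sum_{a\in S}a$, and for $x\in G$ put
\[
\cB_k^x=\{S\subseteq G:\ |S|=k,\ \sigma(S)=x\}.
\]
Finding $|\cB_k^x|$ is a counting version of the \emph{subset-sum problem}. It
was solved by Li and Wan, first for finite fields \cite{LiWan2008} and then for
all finite abelian groups \cite{LiWan2012}. Kosters \cite{Kosters2013} rederived
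their formula from a generating function for character sums.

One can also ask how evenly these subsets cover $G$. A family of $k$-subsets
(\emph{blocks}) of an $n$-set is a $2$-$(n,k,\lambda)$ \emph{design} if any two
distinct points lie together in exactly $\lambda$ blocks. We allow $\lambda=0$,
since our proof never uses positivity. Designs whose blocks are zero-sum sets
are the additive designs of Caggegi, Falcone and Pavone
\cite{CaggegiFalconePavone2017}. Those of the form $(G,\cB_k^x)$ also occur in
coding theory, through minimum-weight codewords of elliptic curve codes
\cite{LiuTangFanLuo2025,LiuTangZhouHanChen2025}.

The designs $(G,\cB_k^x)$ were first studied over elementary abelian $p$-groups.
Falcone and Pavone \cite{FalconePavone2021} treated the zero-sum case for $p=2$.
For odd $p$, Pavone \cite{Pavone2023} showed that the $2$-design property amounts
to $p\mid k$ and $x=0$, and asked whether groups that are not elementary abelian
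can carry zero-sum $2$-designs of this kind. Liu, Tang, Fan and Luo
\cite{LiuTangFanLuo2025} conjectured a negative answer for $p$-groups and all
$x$. Liu, Tang, Fan and Zhou \cite[Theorem~1.1]{LiuTangFanZhou2026} then proved,
for all $G$ and $x$ and for $2\le k\le n-1$, that a $2$-design $(G,\cB_k^x)$ with
$\lambda>0$ forces $G$ to be elementary abelian. Theirs is the only proof we know
of.

This paper gives a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $n$, let $x\in G$, and let $2\le k\le n-1$.
Then $(G,\cB_k^x)$ is a $2$-$(n,k,\lambda)$ design for some $\lambda\ge0$ if and
only if $G$ is an elementary abelian $p$-group for some prime $p\mid k$ and $x=0$.
\end{theorem}

The proof in \cite{LiuTangFanZhou2026} turns the design condition into a system
of equations in Ramanujan sums, indexed by the cyclic subgroups of the character
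group. It uses M\"obius inversion to get $\exp(G)\mid k$, localizes the system at
each prime, determines the Sylow subgroups by counting cyclic overgroups, and
finally excludes groups whose order has several prime factors.

We avoid all of these steps by working on $G$ itself. Let $D(g)$ be the number of
times $g\ne0$ occurs as a difference inside a block. In a $2$-design, $D$ is
constant. Let $p$ be the least prime factor of $\gcd(n,k)$, and let
$\langle g\rangle$ be a maximal cyclic subgroup containing $x$. If $pg\ne0$, then
$D(pg)\ne D(g)$. This leaves only $p$-groups, and only elementary abelian ones
when $x=0$. If $x\ne0$, one more comparison of two values of $D$ gives a
contradiction.

The counting tools are adapted from earlier work, and we prove them in full.
Lemma~\ref{lem:gf} is Kosters' method \cite{Kosters2013}.
Proposition~\ref{prop:gcd} is contained in
\cite[Proposition~3.3]{LiuTangFanZhou2026}, and Proposition~\ref{prop:D} is a
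Fourier-dual form of \cite[Theorem~3.6]{LiuTangFanZhou2026}, with a shorter
derivation. The estimate in Lemma~\ref{lem:weights} is of the same kind as
\cite[Lemma~4.7]{LiuTangFanZhou2026}. Isolating the characters of largest order,
as in Proposition~\ref{prop:second}, is a device also found in
\cite{LiuTangFanLuo2025,LiuTangFanZhou2026}. Our contribution is the reduction of
the theorem to the two comparisons in Section~\ref{sec:proof}.

\section{Preliminaries}

This section fixes notation and proves two elementary lemmas. Throughout,
$|G|=n$ and $2\le k\le n-1$.

\subsection{Characters and a generating function}

We use only basic facts about the character group $\widehat G\cong G$; see
\cite[Chapter~VI]{Serre1973}. A character of order $d$ takes each $d$-th root of
unity as a value $n/d$ times. Exactly $n/\ord(g)$ characters are trivial at a
given $g\in G$. The orthogonality relations say that a nontrivial character sums
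to $0$ over $G$ and that, for a subgroup $L\le\widehat G$, the sum
$\sum_{\chi\in L}\chi(g)$ is $|L|$ if all of $L$ is trivial at $g$ and is $0$
otherwise.

Write $\Coef_k$ for the coefficient of $Z^k$ in a power series. For
$A\subseteq G$ and $\chi\in\widehat G$, put
\[
T_\chi(A)=\sum_{A\subseteq S\subseteq G,\ |S|=k}\chi(\sigma(S)).
\]

\begin{lemma}\label{lem:gf}
If $\chi$ has order $d$, then
\[
T_\chi(A)=(-1)^{k-|A|}\Coef_k\Bigl\{(1-Z^d)^{n/d-|A|}
\prod_{a\in A}\sum_{j=1}^{d}\chi(a)^jZ^j\Bigr\}.
\]
\end{lemma}

\begin{proof}
We have
\[
\sum_{A\subseteq S\subseteq G}\chi(\sigma(S))(-Z)^{|S|}
=\prod_{a\in G}\bigl(1-\chi(a)Z\bigr)
\prod_{a\in A}\frac{-\chi(a)Z}{1-\chi(a)Z}.
\]
The first product is $\prod_{\zeta^d=1}(1-\zeta Z)^{n/d}=(1-Z^d)^{n/d}$. In the
second, use the identity
$\zeta Z/(1-\zeta Z)=(1-Z^d)^{-1}\sum_{j=1}^d\zeta^jZ^j$, valid when $\zeta^d=1$.
\end{proof}

\subsection{Maximal cyclic subgroups}

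A cyclic subgroup of $G$ is \emph{maximal cyclic} if it lies in no larger cyclic
subgroup. Every element of $G$ belongs to one.

\begin{lemma}\label{lem:maximal}
Let $\langle g\rangle$ be maximal cyclic, and let $q$ be a prime dividing $n$.
Then some character $\tau$ of order $q$ satisfies $\tau(g)\ne1$. In particular,
$q\mid\ord(g)$.
\end{lemma}

\begin{proof}
Suppose that $g=qu$, and take $v\in G$ of order $q$. Then $g=q(u+v)$ as well, so
maximality puts both $u$ and $u+v$ in $\langle g\rangle$. Multiplication by $q$
on the finite group $\langle g\rangle$ is then surjective and kills $v\ne0$,
which is impossible. Hence $g$ is nonzero in the $\mathbb F_q$-vector space
$G/qG$, and we take for $\tau$ a character of $G/qG$ that is nontrivial at $g$.
\end{proof}

\section{Counting points and differences via character sums}

We now apply Lemma~\ref{lem:gf} twice, with $|A|=1$ and with $|A|=2$.

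\subsection{Blocks through a point}

\begin{proposition}\label{prop:gcd}
If $(G,\cB_k^x)$ is a $2$-design, then $\gcd(n,k)>1$.
\end{proposition}

\begin{proof}
Every point lies in $r=\lambda(n-1)/(k-1)$ blocks. Suppose that $\gcd(n,k)=1$.
Each $y\in G$ is then of the form $x+ka$, so $\cB_k^y$ is the translate of
$\cB_k^x$ by $a$ and has exactly $r$ members containing $0$. For a character
$\chi$ of order $d>1$, it follows that
$T_\chi(\{0\})=r\sum_{y\in G}\chi(y)=0$. But Lemma~\ref{lem:gf} gives
\[
T_\chi(\{0\})=\pm\Coef_k\bigl\{(1-Z^d)^{n/d-1}(Z+\dots+Z^d)\bigr\}
=\pm\binom{n/d-1}{\lfloor (k-1)/d\rfloor}\ne0.\qedhere
\]
\end{proof}

\subsection{Differences inside blocks}

For $g\in G\setminus\{0\}$, define
\[
D(g)=\#\{(a,B)\in G\times\cB_k^x:\ a\in B,\ a+g\in B\}.
\]
Our formula for $D(g)$ involves the groups
\[
K=\{\chi\in\widehat G:\chi^k=1\},\qquad K_g=\{\chi\in K:\chi(g)=1\},
\]
and, for $d\mid\gcd(n,k)$, the weights
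\begin{equation}\label{eq:w}
w_d=(-1)^{k+k/d-1}\,d\binom{n/d-2}{k/d-1}.
\end{equation}
The order of any $\chi\in K$ divides $\gcd(n,k)$. Each $w_d$ is a nonzero
integer, because $1\le k/d\le n/d-1$.

\begin{proposition}\label{prop:D}
There is a number $\beta$ such that, for all $g\ne0$,
\begin{equation}\label{eq:D}
D(g)=\beta+\sum_{\chi\in K_g}w_{\ord(\chi)}\,\chi(-x).
\end{equation}
\end{proposition}

\begin{proof}
Substituting $B=S+a$, we see that $D(g)$ counts the pairs $(a,S)$ in which $S$ is
a $k$-subset containing $\{0,g\}$ and $\sigma(S)+ka=x$. By orthogonality,
\[
D(g)=\frac1n\sum_{\chi\in\widehat G}\sum_{a\in G}\chi(ka-x)\,T_\chi(\{0,g\})
=\sum_{\chi\in K}\chi(-x)\,T_\chi(\{0,g\}).
\]
Let $\chi\in K$ have order $d$. By Lemma~\ref{lem:gf},
\[
T_\chi(\{0,g\})=(-1)^k\Coef_k\Bigl\{(1-Z^d)^{n/d-2}
\sum_{i,j=1}^d\chi(g)^jZ^{i+j}\Bigr\}.
\]
As $d\mid k$, only the terms of the double sum with $i+j\in\{d,2d\}$ matter.
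These add up to
\[
Z^{2d}-Z^d+Z^d\sum_{j=0}^{d-1}\chi(g)^j.
\]
The part $Z^{2d}-Z^d$ does not involve $g$ and goes into $\beta$. The remaining
part is $0$ if $\chi(g)\ne1$. If $\chi(g)=1$, it is $dZ^d$ and contributes $w_d$
to $T_\chi(\{0,g\})$.
\end{proof}

One comparison between the weights will be needed, and only when
$4\mid\gcd(n,k)$.

\begin{lemma}\label{lem:weights}
If $4\mid d$ and $d\mid\gcd(n,k)$, then $|w_d|\le 8|w_2|/n$.
\end{lemma}

\begin{proof}
Write $d=2s$, $n=dN$ and $k=dm$, so that $1\le m\le N-1$. Splitting a set of size
$sN-2$ into one part of size $N-2$ and $s-1$ parts of size $N$ shows that
\[
\binom{sN-2}{sm-1}\ge\binom{N-2}{m-1}\binom Nm^{s-1}\ge\binom{N-2}{m-1}N^{s-1}.
\]
Since $s$ is even, $2^s\ge s^2$. Therefore
$|w_2/w_d|\ge N^{s-1}/s\ge 2^{s-2}N/s\ge sN/4=n/8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In the next two propositions, $(G,\cB_k^x)$ is a $2$-$(n,k,\lambda)$ design.
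Thus $D(g)=n\lambda$ for every $g\ne0$. Let $p$ be the least prime factor of
$\gcd(n,k)$, which exists by Proposition~\ref{prop:gcd}.

\begin{proposition}\label{prop:first}
If $\langle g\rangle$ is a maximal cyclic subgroup containing $x$, then $pg=0$.
\end{proposition}

\begin{proof}
Suppose that $pg\ne0$, and put
\[
X=K_{pg}\setminus K_g=\{\chi\in K:\ \chi(g)\text{ has order }p\}.
\]
By Lemma~\ref{lem:maximal}, $X$ contains a character $\tau$ of order $p$. Since
$D(pg)=D(g)$, Eq.~\eqref{eq:D} gives
\[
\sum_{\chi\in X}w_{\ord(\chi)}\,\chi(-x)=0.
\]
Write $x=tg$. If $p\mid t$, then every $\chi(-x)$ in this sum is $1$. If
$p\nmid t$, then every $\chi(-x)$ is a primitive $p$-th root of unity. These
roots are linearly independent over $\mathbb Q$, so the weights attached to each
of them add up to $0$. In both cases,
\begin{equation}\label{eq:zero}
\sum_{\chi\in X}w_{\ord(\chi)}=0.
\end{equation}

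Let $Y$ be the set of $\chi\in X$ for which $w_{\ord(\chi)}$ and $w_p$ have
opposite signs. Since $\tau\in X$, Eq.~\eqref{eq:zero} shows that $Y$ is
nonempty. Take any $\chi\in Y$, and let $d$ be its order. Then $p\mid d$, and by
Eq.~\eqref{eq:w} the integers $k/d$ and $k/p=(d/p)(k/d)$ have different parities.
Hence $d/p$ is even. As $d\mid\gcd(n,k)$, the choice of $p$ forces
\[
p=2\qquad\text{and}\qquad 4\mid d.
\]

Now $\chi(g)=-1$, so $\chi^{d/2}$ has order $2$ and is trivial at $g$. Thus
$\tau$ and $\tau\chi^{d/2}$ are distinct members of $X\setminus Y$, both of order
$2$. Moreover, $\ord(g)$ is even and $2g\ne0$, so $\ord(g)\ge4$. All members of
$X$ take the value $-1$ at $g$, whence $|Y|<|X|\le n/\ord(g)\le n/4$.
Eq.~\eqref{eq:zero} and Lemma~\ref{lem:weights} now give the contradiction
\[
2|w_2|\le\sum_{\eta\in X\setminus Y}|w_{\ord(\eta)}|
=\sum_{\eta\in Y}|w_{\ord(\eta)}|
<\frac n4\cdot\frac{8|w_2|}{n}=2|w_2|.\qedhere
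\]
\end{proof}

\begin{proposition}\label{prop:second}
We have $x=0$.
\end{proposition}

\begin{proof}
Suppose that $x\ne0$. By Proposition~\ref{prop:first}, $\langle x\rangle$ is
itself maximal cyclic and has order $p$. By Lemma~\ref{lem:maximal}, $G$ is then
a $p$-group, and $x$ lies outside the kernel $H$ of some character of order $p$.
Thus $G=\langle x\rangle\oplus H$. Since $p\le k<n$, we have $H\ne0$, and so
$\exp(H)=\exp(G)$.

Put $d=\gcd(k,\exp(G))$, a power of $p$ with $d\ge p$. Choose a character $\psi$
of $H$ of order $d$, and an element $u\in H$ such that $\psi(u)$ has order $d$.
Let
\[
h=(d/p)u,\qquad y=x-h.
\]
Then $y\ne0$, because $x\notin H$. As $\psi(h)$ has order $p$, we can extend
$\psi$ to $G$ by setting $\psi(x)=\psi(h)$. The extension lies in $K_y$ and is
nontrivial at $x$, so orthogonality gives
\begin{equation}\label{eq:two-sums}
\sum_{\chi\in K_y}\chi(-x)=0,\qquad\text{whereas}\qquad
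\sum_{\chi\in K_x}\chi(-x)=|K_x|.
\end{equation}

Every character in $K$ has order dividing $d$, so Eq.~\eqref{eq:D} can be
rewritten as
\[
D(g)=\beta+w_d\sum_{\chi\in K_g}\chi(-x)
+\sum_{\chi\in K_g,\ \ord(\chi)<d}\bigl(w_{\ord(\chi)}-w_d\bigr)\chi(-x).
\]
A character of order less than $d$ has order dividing $d/p$. It is therefore
trivial at $h$ and takes the same value at $x$ and $y$. Hence the last sum is the
same for $g=x$ and $g=y$. By Eq.~\eqref{eq:two-sums},
$D(x)-D(y)=w_d|K_x|\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,\cB_k^x)$ be a $2$-design, and let $p\mid k$ be the prime chosen above.
By Proposition~\ref{prop:second}, $x=0$. Proposition~\ref{prop:first} therefore
applies to every maximal cyclic subgroup, and gives $pG=0$. So $G$ is an
elementary abelian $p$-group.

For the converse we recall Pavone's argument \cite{Pavone2023}. Let $G$ be a
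vector space over $\mathbb F_p$, with $p\mid k$. An invertible affine map
$a\mapsto Ma+b$ sends a $k$-subset with sum $0$ to one with sum $kb=0$, and so
permutes $\cB_k^0$. These maps act $2$-transitively on $G$, so all pairs of
points lie in equally many blocks.
\end{proof}

\begin{remark}
The second comparison detects failures that the first cannot. Take
$G=\mathbb Z_2\oplus\mathbb Z_4$, $k=4$ and $x=(1,0)$. A direct count gives
$D(g)=16$ for every nonzero $g$ other than $(1,2)$, so $D$ is constant on the
nonzero elements of each cyclic subgroup. The exception $(1,2)$ is the element
$y$ constructed in Proposition~\ref{prop:second}, and $D(y)=0$.
\end{remark}

\end{document}
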